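\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\cout}{c_{\mathrm{out}}}
\newcommand{\dup}{d_{\mathrm{c}}^{\mathrm{upper}}}
\newcommand{\dlow}{d_{\mathrm{c}}^{\mathrm{lower}}}
\newcommand{\ER}{Erd\H{o}s-R\'{e}nyi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ov}{ov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of the Banks--Moore bounds]{A short proof of the Banks--Moore bounds for community detection in sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the sparse stochastic block model with $k$ groups, average degree $d$, and second eigenvalue $\lambda$. Banks and Moore showed that an exponential-time algorithm labels the vertices better than chance when $d$ exceeds an explicit first moment bound. They also showed that when $d\lambda^2 < 2\log(k-1)/(k-1)$ no algorithm does so, and the model is contiguous to the \ER\ graph. We give a short, self-contained proof of this theorem. Both bounds come from one formula for the correlation between the likelihoods of two partitions. An induction on $k$ replaces the optimization theorem of Achlioptas and Naor, a Gaussian integral replaces the Laplace method, and a direct expansion in cycles replaces small subgraph conditioning. The proof gives contiguity in both directions and covers every $\lambda$, including planted coloring.
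\end{abstract}

\maketitle

\section{Introduction}

The stochastic block model~\cite{HLL83} hides a partition in a random graph. Each of $n$ vertices joins one of $k$ groups, and two vertices are connected with probability $\cin/n$ if they share a group and $\cout/n$ if they do not. When $\cin$ and $\cout$ are constants, a positive fraction of the vertices are isolated, so we cannot hope to recover the whole partition. We ask instead whether we can label the vertices better than chance, and whether we can tell the graph from one with no groups at all.

\subsection{The Kesten-Stigum bound and the information-theoretic threshold}

The natural parameters are the average degree and the second eigenvalue,
\[
d = \frac{\cin+(k-1)\cout}{k} \, , \qquad
\lambda = \frac{\cin-\cout}{kd} \in \left[ -\frac{1}{k-1}, 1 \right] \, .
\]
Decelle, Krzakala, Moore, and Zdeborov\'a~\cite{DKMZ11} predicted that efficient algorithms succeed exactly above the Kesten-Stigum bound $d\lambda^2=1$, and that for large enough $k$ inefficient ones succeed somewhat below it. For $k=2$, Mossel, Neeman, and Sly~\cite{MNS12} proved that nothing succeeds below it. For general $k$, Banks and Moore~\cite{BM16} placed the information-theoretic threshold between two explicit bounds; Abbe and Sandon~\cite{AS15} found similar upper bounds independently. The threshold has since been characterized for $\lambda<0$ by Coja-Oghlan, Krzakala, Perkins, and Zdeborov\'a~\cite{CKPZ16}, and Mossel, Sly, and Sohn~\cite{MSS24} have shown for $\cin,\cout>0$ that labeling and testing have the same threshold. These sharper results take considerably more work.

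The proof of the lower bound in~\cite{BM16} rests on two substantial results. The first is due to Neeman and Netrapalli~\cite{NN14}, and is proved again in the joint paper~\cite{BMNN16}. It computes the exact limit of a second moment, and combines this with Poisson limits for cycle counts~\cite{BJR07} and the small subgraph conditioning theorem~\cite{RW92,Jan95}. The second is the theorem of Achlioptas and Naor~\cite{AN05} on maximizing entropy over stochastic matrices of a given norm, whose proof uses several rounds of Lagrange multipliers and derivatives up to order six.

\subsection{Our contribution}

We prove the theorem of Banks and Moore without any of these tools. We take for granted only textbook inequalities: those of Markov, Chebyshev, and Cauchy-Schwarz, and the Chernoff bound.

Our starting point is the formula~\eqref{eq:pair} for the correlation between the likelihoods of two partitions. With Markov's inequality, it shows that the most likely partition is accurate above the upper bound. With Cauchy-Schwarz, it reduces non-reconstruction and one direction of contiguity to bounding a single exponential moment. Arguments of this kind appear for Gaussian models in~\cite{BMVVX16}, and our treatment of non-reconstruction condenses the second moment argument of~\cite{NN14,BMNN16}.

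We bound the exponential moment by the sub-Gaussian method, as used by Perry, Wein, Bandeira, and Moitra~\cite{PWBM16}. This calls for an entropy inequality for just one probability vector. The inequality is known: it locates the transition of the mean-field Potts model~\cite{EW90}, and its constant appears in~\cite{AN05,PWBM16}. We prove it by removing the largest coordinate and inducting on $k$, which reduces it to a binary inequality of Hoeffding~\cite{Hoe63}. We have not seen this induction elsewhere.

For the other direction of contiguity, we approximate the likelihood ratio by a product over cycles. This adapts the loop expansion of Aizenman, Lebowitz, and Ruelle~\cite{ALR87} for spin glasses; see also Janson's orthogonal decompositions~\cite{Jan94}, and~\cite{CL26} for a recent expansion whose large terms are controlled, as ours are, by a conditioned second moment. Centered edge variables and signed cycles have been used for the block model in~\cite{Ban16,HS17}. Since we only need to know that the product is rarely small, we never compute a limiting distribution or the value of a second moment.

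\section{Model, notation, and results}

Fix $k\ge 2$, $d>0$, and $\lambda \ne 0$; when $\lambda=0$ there is nothing to detect. Throughout, $n$ is sufficiently large, $p=d/n$, and $0\log 0=0$. For a partition $\sigma:[n]\to[k]$ and any two vertices $u,v$, let
\[
g_{uv}(\sigma) = \begin{cases} k-1 & \text{if $\sigma(u)=\sigma(v)$} \\ -1 & \text{otherwise.} \end{cases}
\]
In the block model $\P$, we choose $\sigma$ uniformly from $[k]^n$, and then include each pair $e$ of distinct vertices in $G$ independently with probability $p(1+\lambda g_e(\sigma))$. We write $\Q$ for the \ER\ model $G(n,p)$, and $\E_\sigma, \E_\tau$ for averages over independent uniform partitions. The two models are \emph{mutually contiguous} if, for any sequence of sets of graphs $A_n$, we have $\P(A_n)\to0$ if and only if $\Q(A_n)\to0$.

The overlap matrix and the overlap of two partitions are
\[
\alpha_{ij} = \frac{k}{n}\,|\sigma^{-1}(i)\cap\tau^{-1}(j)| \, , \qquad
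\ov(\sigma,\tau) = \frac1k \max_\pi \sum_i \alpha_{i,\pi(i)} \, ,
\]
where $\pi$ ranges over permutations of the groups. Finally, let
\begin{gather*}
\Delta = \frac{(1+(k-1)\lambda)\log(1+(k-1)\lambda)+(k-1)(1-\lambda)\log(1-\lambda)}{k} > 0 \, , \\
\dup = \frac{2\log k}{\Delta} \, , \qquad
\dlow = \frac{2\log(k-1)}{k-1}\,\frac{1}{\lambda^2} \, .
\end{gather*}

\begin{theorem}[Banks and Moore]
\label{thm:main}
The information-theoretic threshold lies between $\dlow$ and $\dup$. More precisely:
\begin{enumerate}
\item If $d>\dup$, then $\P$ and $\Q$ are asymptotically orthogonal, and with high probability a maximum-likelihood partition $\hat\tau$, which exhaustive search finds in exponential time, has
\[
\ov(\sigma,\hat\tau) \ge \frac1k + \frac{2\log k}{k^2\lambda^2}\left(\frac{1}{\dup}-\frac1d\right) - o(1) \, .
\]
\item If $d<\dlow$, then $\P$ and $\Q$ are mutually contiguous, and the output $\hat\tau$ of any algorithm has $\ov(\sigma,\hat\tau)\to 1/k$ in probability.
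\end{enumerate}
\end{theorem}

We prove the two parts in \S\ref{sec:upper} and \S\ref{sec:lower}. Both use the following way of comparing partitions. Let $\Pi=I-\J/k$, where $\J$ is the $k\times k$ all-ones matrix, and let $|\cdot|$ denote the Euclidean or Frobenius norm. Define $R=R(\sigma,\tau)=|\Pi\alpha\Pi|$. If $X$ and $Y$ are the $n\times k$ indicator matrices of $\sigma$ and $\tau$, then $g(\sigma)=kX\Pi X^\dagger$ and $\alpha=(k/n)X^\dagger Y$, so
\begin{equation}
\label{eq:R}
\frac{1}{n^2}\sum_{u,v\in[n]} g_{uv}(\sigma)g_{uv}(\tau) = \Tr \Pi\alpha\Pi\alpha^\dagger = R^2 \, .
\end{equation}
As in~\cite{BM16}, this norm controls the overlap. Here the partitions need not be balanced.

\begin{lemma}
\label{lem:overlap}
$R^2/k^2 \le \ov(\sigma,\tau)-1/k \le R$.
\end{lemma}

\begin{proof}
Let $M=\Pi\alpha\Pi$, whose rows and columns sum to zero. The entries of $\alpha$ are nonnegative and sum to $k$, and $\Pi\pi\Pi=\pi-\J/k$ for any permutation matrix $\pi$. Hence $\ov-1/k=\frac1k\max_\pi\sum_i M_{i,\pi(i)}$, which is at most $R$. On the other hand, if $M_{ab}$ is the largest entry of $M$, then $R^2=\sum_{i,j}M_{ij}\alpha_{ij}\le kM_{ab}$. Among permutations with $\pi(a)=b$, the average of $\sum_i M_{i,\pi(i)}$ is $M_{ab}+M_{ab}/(k-1)\ge R^2/k$.
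\end{proof}

Next we write down the likelihoods. Let $\chi_e=1$ if $e$ is an edge of $G$, and $\chi_e=-p/(1-p)$ if it is not. Under $\Q$ these variables are independent, with mean $0$ and variance $p/(1-p)$. Checking the two cases for each pair gives
\begin{equation}
\label{eq:L}
L_\sigma := \frac{\P(G\mid\sigma)}{\Q(G)} = \prod_e \big(1+\lambda g_e(\sigma)\chi_e\big) \, .
\end{equation}
For any fixed $b>0$ and large $n$, the factors below are positive, so $1+x\le\e^x$ and~\eqref{eq:R} give
\begin{equation}
\label{eq:prod}
\prod_e\Big(1+\frac bn\, g_e(\sigma)g_e(\tau)\Big) \le \e^{bnR^2/2} \, .
\end{equation}
(The diagonal terms in~\eqref{eq:R} are positive, and every other pair appears twice.) Now set $s=d\lambda^2$ and $s_n=s/(1-p)$, so that $s_n\to s$. By independence and the same estimate,
\begin{equation}
\label{eq:pair}
\E_\Q L_\sigma L_\tau = \prod_e\Big(1+\frac{s_n}{n}\, g_e(\sigma)g_e(\tau)\Big) \le \e^{s_n nR^2/2} \, .
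\end{equation}

\section{The Upper Bound}
\label{sec:upper}

Assume that $d>\dup$, or equivalently that $d\Delta/2>\log k$.

\subsection{Distinguishability from $G(n,d/n)$}

We first find the likelihood of the planted partition. Under $\P(\,\cdot\mid\sigma)$, the logarithm of~\eqref{eq:L} is a sum of independent terms. The term for $e$ has variance $O(p)$ and mean
\[
p\big[(1+\lambda g_e)\log(1+\lambda g_e)-\lambda g_e\big]+O(p^2) \, .
\]
This holds even if $1+\lambda g_e=0$, since then $e$ is never an edge. With high probability a fraction $1/k+o(1)$ of all pairs lie within groups, in which case the bracket averages to $\Delta+o(1)$. By Chebyshev's inequality, with high probability under $\P$,
\begin{equation}
\label{eq:planted}
\log L_\sigma = \frac{d\Delta}{2}\,n+o(n) \, .
\end{equation}
Thus the event $\max_\tau L_\tau\ge nk^n$ has probability $1-o(1)$ under $\P$. Under $\Q$ each $L_\tau$ has mean $1$, so by Markov's inequality and the union bound this event has probability at most $1/n$. The two models are therefore asymptotically orthogonal.

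\subsection{The most likely partition is accurate}

We now repeat this union bound under $\P(\,\cdot\mid\sigma)$, where the mean of $L_\tau$ is $\E_\Q L_\sigma L_\tau$. By~\eqref{eq:pair}, with probability at least $1-1/n$,
\[
L_\tau \le nk^n\,\e^{s_n nR(\sigma,\tau)^2/2} \quad \text{for all $\tau$.}
\]
A maximum-likelihood partition has $L_{\hat\tau}\ge L_\sigma$. Comparing with~\eqref{eq:planted}, with high probability
\[
R(\sigma,\hat\tau)^2 \ge \frac{d\Delta-2\log k}{d\lambda^2}-o(1)
= \frac{2\log k}{\lambda^2}\left(\frac1{\dup}-\frac1d\right)-o(1) \, .
\]
Lemma~\ref{lem:overlap} completes the proof of part (1).

\section{The Lower Bound}
\label{sec:lower}

Since $\dlow=0$ when $k=2$, we may assume that $k\ge3$. Define $b_2=1$ and
\[
b_k = \frac{2(k-1)\log(k-1)}{k(k-2)} = \frac{\log(k-1)}{\sinh\log(k-1)} \, .
\]
The second form shows that $1=b_2>b_3>\cdots$. The first shows that $b_k>2\log(k-1)/(k-1)$. So it is enough to prove part (2) under the weaker assumption $s<b_k$.

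Fix $b$ with $s<b<b_k$, and fix $\varepsilon>0$ such that $\theta=(1+\varepsilon)b/b_k<1$. Let $B$ be the set of partitions in which every group has at most $(1+\varepsilon)n/k$ vertices. By the Chernoff bound, $\Pr[\sigma\notin B]$ is exponentially small. We write $K$ for various constants that depend only on $k,d,\lambda,b,\varepsilon$. Everything will follow from one estimate, which we prove in \S\ref{sec:entropy}.

\begin{lemma}
\label{lem:moment}
For every $\sigma\in B$, we have $\E_\tau\,\e^{bnR^2/2}\le(1-\theta)^{-k^2/2}$.
\end{lemma}

\subsection{The second moment, contiguity, and non-reconstructibility}

Let $L=\E_\sigma[\one_B(\sigma)L_\sigma]$, so that $\E_\Q[L\one_A]=\P(G\in A,\,\sigma\in B)$ for any set of graphs $A$. By~\eqref{eq:pair} and Lemma~\ref{lem:moment} we have $\E_\Q L^2\le K$. Cauchy-Schwarz then gives
\[
\P(A) \le \Pr[\sigma\notin B]+\sqrt{K\,\Q(A)} \, ,
\]
so $\Q(A_n)\to0$ implies $\P(A_n)\to0$.

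Non-reconstruction is the same calculation with one extra factor. Let $\hat\tau=\hat\tau(G)$ be the output of any algorithm; if it is randomized, condition on its random bits. Put $Y_{uv}=\E_\sigma[\one_B(\sigma)L_\sigma\, g_{uv}(\sigma)]$. By~\eqref{eq:R} and Cauchy-Schwarz,
\[
\E_\P\big[\one_B(\sigma)R(\sigma,\hat\tau)^2\big]
= \frac1{n^2}\sum_{u,v}\E_\Q\big[Y_{uv}\,g_{uv}(\hat\tau)\big]
\le k\left(\frac1{n^2}\sum_{u,v}\E_\Q Y_{uv}^2\right)^{1/2} .
\]
Expanding the square and using~\eqref{eq:R} and~\eqref{eq:pair},
\[
\frac1{n^2}\sum_{u,v}\E_\Q Y_{uv}^2
= \E_{\sigma,\tau}\big[\one_B(\sigma)\one_B(\tau)\,R^2\,\E_\Q L_\sigma L_\tau\big]
\le \E_{\sigma,\tau}\big[\one_B(\sigma)\,R^2\,\e^{s_nnR^2/2}\big] \le \frac Kn \, .
\]
The last step is Lemma~\ref{lem:moment}, since $x\e^{s_nx/2}\le K\e^{bx/2}$ for all $x\ge0$. Thus $R(\sigma,\hat\tau)\to0$ in probability, and Lemma~\ref{lem:overlap} gives $\ov(\sigma,\hat\tau)\to1/k$.

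\subsection{Bounding the exponential moment}
\label{sec:entropy}

Let $\nu$ be the uniform distribution on $[k]$, and let $D(\mu)=\sum_j\mu_j\log(k\mu_j)$ be the Kullback-Leibler divergence of $\mu$ from $\nu$.

\begin{lemma}
\label{lem:entropy}
For every $k\ge2$ and every distribution $\mu$ on $[k]$, we have $D(\mu)\ge \frac{kb_k}{2}\,|\mu-\nu|^2$.
\end{lemma}

\begin{proof}
Let $a\ge1/k$ be the largest entry of $\mu$, and write $\mu=(a,(1-a)\mu')$ up to order, where $\mu'$ is a distribution on $k-1$ points. Let $\nu'$ be uniform on those points, and let $D(\mu')$ be the divergence from $\nu'$. Both sides of the inequality split in two:
\begin{align*}
D(\mu) &= \Big[a\log ka+(1-a)\log\frac{k(1-a)}{k-1}\Big] + (1-a)\,D(\mu') \, , \\
|\mu-\nu|^2 &= \frac{k}{k-1}\Big(a-\frac1k\Big)^2 + (1-a)^2\,|\mu'-\nu'|^2 \, .
\end{align*}
The second terms vanish if $k=2$. Otherwise, since $k-1\ge k(1-a)$ and $b_{k-1}\ge b_k$, induction gives
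\[
(1-a)D(\mu') \ge (1-a)\frac{(k-1)b_{k-1}}{2}\,|\mu'-\nu'|^2 \ge \frac{kb_k}{2}(1-a)^2\,|\mu'-\nu'|^2 \, .
\]

The comparison of the first terms is Hoeffding's inequality~\cite{Hoe63}, whose dual form is due to Kearns and Saul~\cite{KS98}. We prove it by taking a tangent line in the variable $x^2$, a device familiar from~\cite{JJ00}. Let
\[
\phi(x)=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}{2}=\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)} \, ,
\]
and put $x=2a-1$ and $y=1-2/k$. Then $\phi'(y)=\frac12\log(k-1)$, and the bracket above equals $\phi(x)-\phi(y)+\phi'(y)(x+y)$. The series shows that $\phi$ is a convex function of $x^2$. Its slope at $y^2$ is $w=\phi'(y)/2y$, or $w=1/2$ if $y=0$; in either case $4w=k^2b_k/(2(k-1))$. So the bracket is at least
\[
w(x^2-y^2)+2wy(x+y) = w(x+y)^2 = \frac{kb_k}{2}\cdot\frac{k}{k-1}\Big(a-\frac1k\Big)^2 \, . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
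Let $\delta_1,\dots,\delta_k$ be the standard basis of $\mathbb{R}^k$. Given $h\in\mathbb{R}^k$, apply Lemma~\ref{lem:entropy} to the distribution $\mu_j\propto\e^{h_j}$. This gives the sub-Gaussian bound
\begin{equation}
\label{eq:subg}
\log\frac1k\sum_j\e^{\langle h,\delta_j-\nu\rangle}
= \langle h,\mu-\nu\rangle-D(\mu)
\le |h||\mu-\nu|-\frac{kb_k}{2}|\mu-\nu|^2
\le \frac{|h|^2}{2kb_k} \, .
\end{equation}
The $i$th row of $\alpha\Pi$ is $(k/n)z_i$, where $z_i=\sum_{v\in\sigma^{-1}(i)}(\delta_{\tau(v)}-\nu)$. The $z_i$ are independent, and each is a sum of at most $(1+\varepsilon)n/k$ independent terms. Since $R\le|\alpha\Pi|$, we have $bnR^2\le\gamma^2\sum_i|z_i|^2$ where $\gamma^2=bk^2/n$. If $\xi$ is a standard Gaussian vector in $\mathbb{R}^k$, then~\eqref{eq:subg} gives
\[
\E_\tau\,\e^{\gamma^2|z_i|^2/2}
= \E_\xi\E_\tau\,\e^{\gamma\langle\xi,z_i\rangle}
\le \E_\xi\exp\!\left(\frac{(1+\varepsilon)n}{k}\cdot\frac{\gamma^2|\xi|^2}{2kb_k}\right)
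= \E_\xi\,\e^{\theta|\xi|^2/2} = (1-\theta)^{-k/2} \, .
\]
Multiplying over the $k$ rows completes the proof.
\end{proof}

\subsection{Contiguity in the other direction}

It remains to show that $\P(A_n)\to0$ implies $\Q(A_n)\to0$. For any $\eta>0$ we have $\Q(A)\le\Q(L\le\eta)+\P(A)/\eta$, so it suffices to prove that
\begin{equation}
\label{eq:goal}
\lim_{\eta\to0}\,\limsup_{n\to\infty}\,\Q(L\le\eta)=0 \, .
\end{equation}
In this subsection $G$ is drawn from $\Q$.

We view a set $H$ of pairs as a graph with $|H|$ edges and no isolated vertices, and write $\chi_H=\prod_{e\in H}\chi_e$ and $g_H=\prod_{e\in H}g_e$. The $\chi_H$ are orthogonal, and $\E(\lambda^{|H|}\chi_H)^2=(s_n/n)^{|H|}$. Call $H$ \emph{dense} if it has more edges than vertices. For fixed $m$, there are boundedly many isomorphism types with at most $2m$ edges, and a dense one has at most $n^{|H|-1}$ copies. Thus
\begin{equation}
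\label{eq:dense}
\sum_{H\text{ dense},\ |H|\le2m}n^{-|H|}=O_m(1/n) \, .
\end{equation}
Likewise there are at most $n^\ell$ cycles $C$ of length $\ell$, and $b<1$, so
\begin{equation}
\label{eq:cycles}
\sum_C (k-1)^2(b/n)^{|C|}\le K \, .
\end{equation}

Fix $m \ge 3$. From now on $C$ ranges over the cycles of length at most $m$ in the complete graph. Define
\[
y_C=(k-1)\lambda^{|C|}\chi_C \, , \qquad W=\prod_C(1+y_C) \, .
\]
Expanding $W$ gives one term for each set of cycles. Let $F$ be the sum of the terms in which the cycles are vertex-disjoint. We will show that $W$ is rarely small, that $F$ is close to $W$, and that $L$ is close to $F$. The constants $K$ do not depend on $m$.

\begin{lemma}
\label{lem:cycles}
As $n\to\infty$ with $m$ fixed,
\begin{enumerate}
\item[(a)] $\limsup\Q(W\le\eta)\le K/\log(1/\eta)$ for all $0<\eta<1$;
\item[(b)] $W-F\to0$ in probability;
\item[(c)] $\limsup\E(L-F)^2\le K(s/b)^m$.
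\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $y_C\ge-1/2$. Indeed, if $\lambda<0$ then $|y_C|\le(k-1)|\lambda|^3\le1/4$ because $k\ge3$, and if $\lambda>0$ then $y_C\ge-(k-1)p/(1-p)$. Since $\log(1+y)\ge y-y^2$ for $y \ge -1/2$,
\[
\log W\ge\sum_Cy_C-\sum_Cy_C^2 \, .
\]
By orthogonality and~\eqref{eq:cycles}, $\E(\sum_Cy_C)^2=\E\sum_Cy_C^2\le K$. The right-hand side therefore has expected absolute value at most $K$, and Markov's inequality applies.

(b) Let $S=\sum_C|y_C|$, and let $T=\sum|y_Cy_{C'}|$, summed over pairs of distinct cycles that share a vertex. Every term of $W-F$ contains such a pair, so $|W-F|\le T\e^S$. Since $\E|\chi_e|=2p$, we have $\E S=O_m(1)$. Since also $|\chi_e|\le1$, we have $\E|y_Cy_{C'}|\le k^2(2p)^{|C\cup C'|}$. Each union $C\cup C'$ is dense and arises from $O_m(1)$ pairs, so~\eqref{eq:dense} gives $\E T=O_m(1/n)$. Thus $T\e^S\to0$ in probability.

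(c) Let $t(H)=\E_\sigma g_H$. If $H$ has a vertex of degree one, averaging over its label gives $t(H)=0$. For a cycle of length $\ell$ we have $t(H)=\Tr\Pi^\ell=k-1$, and $t$ is multiplicative over components. Expanding~\eqref{eq:L}, we can therefore write
\[
L=\sum_H t_L(H)\,\lambda^{|H|}\chi_H \, , \qquad F=\sum_H t_F(H)\,\lambda^{|H|}\chi_H \, .
\]
Here $t_L(H)=\E_\sigma[\one_B\,g_H]$, while $t_F(H)$ equals $t(H)$ if $H$ is a (possibly empty) union of vertex-disjoint cycles of length at most $m$, and is zero otherwise. By orthogonality,
\[
\E(L-F)^2=\sum_H(s_n/n)^{|H|}\big(t_L(H)-t_F(H)\big)^2 \, .
\]

First take the terms with $|H|\le m$. There are polynomially many, and $|t_L(H)-t(H)|\le k^m\Pr[\sigma\notin B]$ is exponentially small, so we may replace $t_L$ by $t$. A graph with no vertex of degree one is either a union of disjoint cycles or dense. Hence $t(H)=t_F(H)$ unless $H$ is dense, and since $|t(H)|\le k^m$, these terms sum to $o(1)$ by~\eqref{eq:dense}.

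The terms with $|H|>m$ sum to at most $2(s_n/b)^m\sum_H(b/n)^{|H|}\big(t_L(H)^2+t_F(H)^2\big)$. By~\eqref{eq:prod} and Lemma~\ref{lem:moment},
\[
\sum_H(b/n)^{|H|}\,t_L(H)^2
=\E_{\sigma,\tau}\Big[\one_B(\sigma)\one_B(\tau)\prod_e\Big(1+\frac bn\,g_e(\sigma)g_e(\tau)\Big)\Big]\le K \, ,
\]
and by~\eqref{eq:cycles},
\[
\sum_H(b/n)^{|H|}\,t_F(H)^2\le\prod_C\big(1+(k-1)^2(b/n)^{|C|}\big)\le K \, . \qedhere
\]
\end{proof}

If $L\le\eta$, then $W\le3\eta$ or $|W-F|\ge\eta$ or $|L-F|\ge\eta$. For $\eta<1/3$, Lemma~\ref{lem:cycles} and Markov's inequality give
\[
\limsup_{n\to\infty}\Q(L\le\eta)\le\frac{K}{\log(1/(3\eta))}+\frac{K(s/b)^m}{\eta^2} \, .
\]
Letting $m\to\infty$ and then $\eta\to0$ proves~\eqref{eq:goal}, and completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

Our proof of the lower bound works for $k\ge3$ whenever $d\lambda^2<b_k$. This exceeds the stated bound by a factor of $(k-1)^2/(k(k-2))$, an improvement already implicit in~\cite{AN05}. At $\lambda=-1/(k-1)$ every graph generated by the block model is $k$-colorable. Mutual contiguity then shows that $G(n,d/n)$ is $k$-colorable with high probability for $d<2(k-1)\log(k-1)$, so we also recover the lower bound of Achlioptas and Naor, without appeal to a sharp threshold theorem.

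The cycle expansion uses the bounded second moment only to discard large subgraphs. It would be interesting to know whether it can be combined with the truncation of~\cite{MSS24}, so as to give an equally direct proof of contiguity all the way up to the information-theoretic threshold.

\end{document}
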